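\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf R}
\newcommand{\Sph}{\mathbf S^{n-1}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\newcommand{\ep}{\epsilon}

\begin{document}

\title[Superquadratic distance sums on the sphere]
{Maximizing superquadratic distance sums on the sphere: an odd number of points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Riesz energy problem with exponent $s=-p<0$ asks which $N$ points on the unit sphere of $\R^n$ maximize the sum of the $p$-th powers of their mutual distances. For $p>2$ and even $N$ the answer goes back to Bj\"orck in 1956. We solve the problem for every odd $N=2k+1\ge3$, every $p>2$ and every $n\ge2$. There is one critical exponent $p_N$, independent of $n$. Below it, the unique maximizer puts $k$, $k$ and $1$ points at the vertices of an explicit isosceles triangle. Above it, the unique maximizer puts $k$ and $k+1$ points at opposite poles. At $p_N$ these two are the only maximizers. The exponents $p_N$ decrease from $p_3=2.8188\ldots$ and satisfy $p_N=2+(N\log2)^{-1}+O(N^{-2})$. As a consequence, two questions of Nerattini, Brauchart and Kiessling on the concavity of the optimal energy in $N$ have negative answers.
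\end{abstract}

\maketitle

\section{Introduction}

Arranging $N$ points on a sphere to optimize the Riesz energy $\sum_{i<j}|x_i-x_j|^{-s}$ is a classical problem of geometry and potential theory \cite{BHS}. It includes Thomson's problem ($s=1$) and Fejes T\'oth's problem on sums of distances ($s=-1$). For $s>-2$ exact solutions are rare. Among them are the universal optima of Cohn and Kumar \cite{CK}, and the results for five \cite{Schwartz} and eight \cite{KLT} points on $\mathbf S^2$. For $s=-2$ the optimizers are the configurations with centroid at the origin. For $s<-2$, Bj\"orck \cite{Bjorck} showed that an optimal probability measure divides its mass equally between two antipodal points, which also settles the discrete problem for even $N$.

An odd number of points cannot be divided equally, so keeping the centroid at the origin competes with concentrating at two poles. Nerattini, Brauchart and Kiessling \cite[Appendix A]{NBK} discuss the resulting changeover between equilateral and antipodal arrangements of three points, and describe the problem for odd $N$ and $s<-2$ as ``far from being settled.'' Here we settle it. The competition is resolved by a single point, which leaves the larger pole for the equator while the two remaining clusters tilt away from it.

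We first fix notation. Let $n\ge2$, $p>2$ and $N=2k+1\ge3$. A \emph{configuration} is a list $X=(x_1,\dots,x_N)$ of points of the unit sphere $\Sph\subseteq\R^n$, with repetitions allowed. We identify configurations which differ by an orthogonal map or a relabelling. A \emph{maximizer} is a configuration at which
\begin{equation}\label{energy}
\cE_p(X)=\sum_{i<j}\Big(\frac{|x_i-x_j|}{2}\Big)^p
\end{equation}
attains its global maximum. Maximizers exist by compactness.

The \emph{antipodal configuration} $\cA_N$ has $k$ points at one pole and $k+1$ at the other, so $\cE_p(\cA_N)=k(k+1)$. For $0\le\delta\le1$, the \emph{isosceles configuration} $\cI_N(\delta)$ lies on a great circle, with $k$ points at each of $(\pm\sqrt{1-\delta^2},-\delta)$ and one point at $(0,1)$. Thus
\begin{equation}\label{iso}
\cE_p(\cI_N(\delta))=2k\Big(\frac{1+\delta}{2}\Big)^{p/2}+k^2(1-\delta^2)^{p/2}.
\end{equation}
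For $2<p<4$, let $\delta_N(p)$ be the unique solution in $(0,\frac12]$ of
\begin{equation}\label{delta}
2k\delta\,(2-2\delta)^{p/2-1}=1.
\end{equation}

\begin{theorem}[All maximizers for odd $N$]\label{T:main}
Exactly one exponent $p=p_N$ in $(2,4)$ satisfies $\cE_p(\cI_N(\delta_N(p)))=k(k+1)$. In every dimension $n\ge2$, the set of maximizers of $\cE_p$ is
\[
\begin{cases}
\{\cI_N(\delta_N(p))\}&\text{if }2<p<p_N,\\
\{\cI_N(\delta_N(p)),\ \cA_N\}&\text{if }p=p_N,\\
\{\cA_N\}&\text{if }p>p_N.
\end{cases}
\]
\end{theorem}

\begin{theorem}[Behaviour of the critical exponent]\label{T:exponent}
The sequence $p_3,p_5,p_7,\dots$ is strictly decreasing, and
\[
p_3=\frac{\log(9/4)}{\log(4/3)},\qquad p_5<\frac{12}{5},\qquad
p_N=2+\frac1{N\log2}+O(N^{-2}).
\]
\end{theorem}

Since \eqref{energy} is convex in each point, its maximum over the ball is attained on the sphere. Together with the even case, the theorems therefore give a sharp inequality.

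\begin{corollary}[Distance sums in the ball]\label{C:ball}
Let $n\ge2$ and $p>2$. The inequality
\[
\sum_{i<j}|x_i-x_j|^p\le2^p\lfloor N^2/4\rfloor
\]
holds for all $x_1,\dots,x_N$ in the unit ball of $\R^n$ if and only if $N\ge2$ is even or $p\ge p_N$. It holds for all $N$ at once if and only if $p\ge p_3$.
\end{corollary}

Following \cite{NBK}, let $v_s(N)$ be the infimum, over $N$ points of $\mathbf S^2$, of the average of $s^{-1}(|x_i-x_j|^{-s}-1)$ over pairs. The function $v_{-2}$ is strictly concave. Question 1 of \cite{NBK} asks whether the set of $N$ at which $v_s$ has positive second difference increases with $s$. Question 2 asks whether $v_s$ is strictly concave for all sufficiently negative $s$. Both answers are negative.

\begin{corollary}[Concavity fails for every $s<-2$]\label{C:concave}
If $N\ge4$ is even and $s\le-p_{N-1}$, then $v_s(N-1)=v_s(N)<v_s(N+1)$. Hence for each $s<-2$, the second difference of $v_s$ is positive at all large even $N$.
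\end{corollary}

\begin{remark}[Methods and antecedents]
The main step is to show that $k$ points of a maximizer coincide. We first confine the maximizer near an axis, and then test its Euler--Lagrange equation against the contraction of a cluster. The only numerical input is a short list of values of elementary functions.

The rest of the proof uses three known tools: the bound on the kurtosis of a finite sample \cite{Dalen}, which we reprove; Hermite interpolation of the potential, as in \cite{CK}; and monotonicity in the exponent of a potential whose values at the optimal distances are held fixed. The last was used for lines by Lim and McCann \cite{LM}, and for regular simplices by Davies, Lim and McCann \cite{DLM}. We claim no novelty for the value $p_3$. Nor do we for the candidate with $N=5$ and the value $p_5\approx2.368$, which we recall as numerical findings of the authors of \cite{NBK}.
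\end{remark}

\section{Confining maximizers near an axis}\label{S:axis}

Write $p=2+2\ep$, and assume $0<\ep<1$ until Section \ref{S:critical}. For unit vectors $x,w$ let $u(x,w)=|x-w|^2/4=(1-x\cdot w)/2$, and set
\[
u_{ij}=u(x_i,x_j),\qquad c=\sum_ix_i,\qquad
L(u)=\frac{1-u^\ep}{\ep}=\int_u^1r^{\ep-1}\,dr.
\]
The function $L$ decreases in both $u$ and $\ep$, and $1-u\le L(u)\le\log(1/u)$. Since $4\sum_{i<j}u_{ij}=N^2-|c|^2$, we have
\begin{equation}\label{defect}
N^2-4\cE_p(X)=|c|^2+\ep H,\qquad\text{where } H:=4\sum_{i<j}u_{ij}L(u_{ij}).
\end{equation}
This quantity equals $1$ for $\cA_N$. The configuration $\cI_N(\frac1{2k})$ has $c=0$ and $H\le K$, where $K$ is its value of $4\sum_{i<j}u_{ij}\log(1/u_{ij})$:
\begin{equation}\label{K}
K=2N\log\frac{4k}{N}+(4k^2-1)\log\frac{4k^2}{4k^2-1}\le2N\log2-1.
\end{equation}
Every maximizer therefore satisfies
\begin{equation}\label{apriori}
|c|^2+\ep H\le\min\{1,\ep K\}.
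\end{equation}

The energy is $C^1$, so a maximizer also satisfies the Euler--Lagrange equation
\begin{equation}\label{EL}
\sum_ju_{ij}^\ep\big(x_j-(x_j\cdot x_i)x_i\big)=0\qquad\text{for each }i.
\end{equation}
With $F_w(x):=L(u(x,w))\,(w-(w\cdot x)x)$, this reads
\begin{equation}\label{EL2}
c-(c\cdot x_i)x_i=\ep\sum_jF_{x_j}(x_i).
\end{equation}

Let $e$ be a unit eigenvector for the largest eigenvalue of $T=\sum_ix_i\otimes x_i$. Let $y_i$ and $v$ be the projections of $x_i$ and $c$ onto $e^\perp$, and set
\[
Y=\sum_i|y_i|^2,\qquad \kappa=\frac1\ep+\frac32.
\]
The largest eigenvalue of $T$ is $N-Y$, and the others sum to $Y$.

\begin{lemma}[Transverse bounds]\label{L:axis}
If $N\ge5$, every maximizer satisfies
\[
Y<1.42,\qquad Y\le1.59\,(1-|c|^2),\qquad\kappa|v|\le1.7.
\]
\end{lemma}

\begin{proof}
We first check that
\begin{equation}\label{Knum}
N^2\big(1-\exp(-K/N^2)\big)<1.42(N-1.42),\qquad K\le1.59(N-1.42).
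\end{equation}
For $N=5$ we have $K<5.669$, so the first left-hand side is below $5.08$. For $N=7$ we have $K<8.54$, so it is below $7.85$. For $N\ge9$, use $K\le\bar K:=1.39N-1$ and $1-\exp(-r)\le r/(1+r/2)$ to bound it by
\[
\bar K-\frac{\bar K^2}{2N^2+\bar K}\le1.39N-1.75.
\]
These bounds give both parts of \eqref{Knum}.

Set $Q=4\sum_{i<j}u_{ij}(1-u_{ij})=\frac12(N^2-\operatorname{Tr}T^2)$. Jensen's inequality with weights $u_{ij}$ gives
\[
\cE_p(X)\le\Big(\sum u_{ij}\Big)\Big(\frac{\sum u_{ij}^2}{\sum u_{ij}}\Big)^\ep
\le\frac{N^2}4\Big(1-\frac Q{N^2}\Big)^\ep.
\]
Applied to the exponential function, it also gives $\cE_p(\cI_N(\frac1{2k}))\ge\frac{N^2}4\exp(-\ep K/N^2)$. Maximality and \eqref{Knum} now yield $Q<1.42(N-1.42)$.

From $\operatorname{Tr}T^2\le N(N-Y)$ we get $NY/2\le Q$, so $Y<2.84<N-1.42$. From $\operatorname{Tr}T^2\le(N-Y)^2+Y^2$ we get $Y(N-Y)\le Q$. Together these force $Y<1.42$.

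Since $|c|\le1$, the minimum in \eqref{apriori} is at most $|c|^2+(1-|c|^2)\ep K$. Hence
\[
Y(N-1.42)\le Q\le H\le(1-|c|^2)K,
\]
and the second assertion follows from \eqref{Knum}.

Finally, summing \eqref{EL2} over $i$ gives
\[
Nc-Tc=2\ep\sum_{i<j}u_{ij}L(u_{ij})(x_i+x_j).
\]
Project onto $e^\perp$ and use $|y_i+y_j|\le\sqrt{2Y}$ to find $(N-Y)|v|\le\ep H\sqrt{Y/2}$. By \eqref{apriori}, $\kappa\ep H\le K+\frac32$. Therefore
\[
\kappa|v|\le\sqrt{0.71}\,\frac{K+3/2}{N-1.42}\le0.843\,(1.59+0.42)<1.7.\qedhere
\]
\end{proof}

\section{Finding a point of multiplicity $k$}

In this section $N\ge5$, $\ep\le\frac15$, and $X$ is a maximizer. For a set $C$ of indices, write $Y_C=\sum_{i\in C}|y_i|^2$. We show that a cluster of $k$ points which has not collapsed constrains the direction of $c$. Two opposite clusters will give incompatible constraints.

\begin{lemma}[Contracting a cluster]\label{L:cluster}
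Let $C$ be a set of $k$ indices and let $e_C\in\{e,-e\}$. Suppose that $Y_C\le0.51$, that $x_i\cdot e_C\ge0$ for $i\in C$, and that the points $x_i$, $i\in C$, are not all equal. Then
\[
\kappa\,c\cdot e_C>
\begin{cases}
-1.1&\text{in all cases},\\
0&\text{if }Y_C\le0.34,\\
1.1&\text{if }Y_C\le0.17.
\end{cases}
\]
\end{lemma}

\begin{proof}
\emph{Geometry of a pair.} Consider $i,j\in C$ with $x_i\ne x_j$. Write $x_i=\gamma(-\theta)$ and $x_j=\gamma(\theta)$, where $\gamma(t)=m\cos t+\nu\sin t$ with $m,\nu$ orthonormal and $0<\theta\le\pi/2$. Let $\psi$ be the angle between $m$ and $e_C$, and let $Y'=|y_i|^2+|y_j|^2$. Then
\[
2\cos\theta\cos\psi=(x_i+x_j)\cdot e_C\ge2-Y'\ge1.49,
\]
so $\theta,\psi<\pi/4$. Since $|\nu\cdot e|\le\sin\psi$, we also have
\[
2-Y'\le2\cos^2\theta\cos^2\psi+2\sin^2\theta\sin^2\psi=1+\cos2\theta\cos2\psi.
\]
Both cosines are thus at least $1-Y'$, which means
\begin{equation}\label{angles}
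\sin^2\theta\le Y'/2,\qquad\sin^2\psi\le Y'/2.
\end{equation}
With $\omega:=2\sin\theta\sin2\theta>0$, note that $(1-x_i\cdot x_j)(x_i+x_j)=\omega m$.

\emph{Testing the Euler--Lagrange equation.} Take the inner product of \eqref{EL2} with $S=\sum_{i\in C}x_i$, and sum over $i\in C$. The result is
\begin{equation}\label{tested}
\sum\frac{\omega\,c\cdot m}{\ep}
=\sum\Big[\omega L(\sin^2\theta)\,S\cdot m
+\sum_{l\notin C}\big(F_{x_l}(x_i)\cdot x_j+F_{x_l}(x_j)\cdot x_i\big)\Big].
\end{equation}
Here the outer sums run over the pairs $\{i,j\}\subseteq C$ with $x_i\ne x_j$, and $\omega,m,\theta$ depend on the pair.

To bound the last term, fix a pair and a unit vector $w$. Set
\[
h(t)=w\cdot\gamma(t),\qquad u=\frac{1-h}{2},\qquad\Lambda=L(u)h'.
\]
Then $F_w(x_i)\cdot x_j+F_w(x_j)\cdot x_i=\sin2\theta\,(\Lambda(-\theta)-\Lambda(\theta))$. The function $\Lambda$ is continuous, and is differentiable except possibly at one point where $u=0$. Using $h''=-h$ and $(h')^2\le1-h^2=4u(1-u)$,
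\[
\Lambda'=\tfrac12u^{\ep-1}(h')^2+(2u-1)L(u)\le2(1-u)+(1-u)=\tfrac32(1+h),
\]
because $(2u-1)L(u)\le uL(u)\le1-u$. Integration gives
\[
F_w(x_i)\cdot x_j+F_w(x_j)\cdot x_i\ge-\frac32\,\omega\Big(\frac\theta{\sin\theta}+w\cdot m\Big).
\]
The $k+1$ points outside $C$ sum to $c-S$. By \eqref{tested}, at least one pair must therefore satisfy
\begin{equation}\label{onepair}
\kappa\,c\cdot m\ge\Big(L(\sin^2\theta)+\frac32\Big)S\cdot m-\frac32(k+1)\frac\theta{\sin\theta}.
\end{equation}
Fix such a pair.

\emph{Removing the dependence on $k$.} Let $\sigma=\arcsin\sqrt{Y_C/2}$ and $\ell=5(1-(Y_C/2)^{1/5})$. By \eqref{angles} and $\ep\le\frac15$, we have $\theta,\psi\le\sigma$ and $L(\sin^2\theta)\ge\ell$. Define
\[
G=(2\ell+3)\cos\sigma-\frac92\,\frac\sigma{\sin\sigma}-1.7\sin\sigma.
\]
All these quantities are monotone in $Y_C$, so evaluation at three points gives:
\[
\begin{array}{c|ccccc}
Y_C\le&\ell\ge&\cos\sigma\ge&\sigma/\sin\sigma\le&\sin\sigma\le&G\ge\\\hline
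0.17&1.94&0.956&1.02&0.292&1.49\\
0.34&1.49&0.911&1.04&0.413&0.06\\
0.51&1.19&0.863&1.05&0.505&-0.941
\end{array}
\]

Let $l\in C\setminus\{i,j\}$, and let $\alpha$ be the angle between $x_l$ and $e_C$. By \eqref{angles}, $R:=2\sin^2\psi+\sin^2\alpha\le0.51$. In particular $\psi+\alpha<\pi/2$, and the Cauchy--Schwarz inequality gives
\[
\sin^2(\psi+\alpha)\le R\big(\tfrac12\cos^2\alpha+\cos^2\psi\big)=\tfrac12R(3-R)<0.64.
\]
Hence $x_l\cdot m\ge\cos(\psi+\alpha)>0.6$, and so
\[
\Big(L(\sin^2\theta)+\frac32\Big)x_l\cdot m>2.69\cdot0.6>1.5\cdot1.05\ge\frac32\,\frac\theta{\sin\theta}.
\]
Insert these $k-2$ inequalities into \eqref{onepair}, along with $(x_i+x_j)\cdot m=2\cos\theta$. This leaves
\[
\kappa\,c\cdot m\ge(2\ell+3)\cos\sigma-\frac92\,\frac\sigma{\sin\sigma}.
\]
Since $c\cdot m\le(c\cdot e_C)\cos\psi+|v|\sin\psi$, Lemma \ref{L:axis} gives $\kappa(c\cdot e_C)\cos\psi\ge G$. The three claims follow from the table and $0.863\le\cos\psi\le1$.
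\end{proof}

\begin{proposition}[One cluster collapses]\label{P:collapse}
If $N\ge5$ and $2<p\le\frac{12}5$, every maximizer contains $k$ equal points.
\end{proposition}

\begin{proof}
Write $x_i\cdot e=\eta_i(1-b_i)$ with $\eta_i=\pm1$ and $0\le b_i\le1$. Then $|y_i|^2=f(b_i)$, where $f(b)=1-(1-b)_+^2$ is nondecreasing and subadditive on $[0,\infty)$. Note that $b_i\le|y_i|^2\le2b_i$.

The odd integer $\sum\eta_i$ has absolute value at most $|c|+Y<3$. After reversing $e$ and all the $\eta_i$ if necessary, it equals $1$. Let $B$ be the set of $k$ indices with $\eta_i=-1$. Among the other $k+1$ indices choose one for which $\tau:=x_i\cdot e$ is least, and let $A$ consist of the remaining $k$. With $b_C=\sum_{i\in C}b_i$ and $r=\tau-b_A$,
\[
c\cdot e=r+b_B,\qquad Y=1-\tau^2+Y_A+Y_B.
\]

\emph{Case 1: $r\le0$.} For $i\in A$ we have $|y_i|^2\ge(1+\tau)b_i$, so $Y\ge(1+\tau)(1-r)\ge1+\tau$. Thus $\tau<0.42$. Also $Y_A\ge f(b_A)\ge f(\tau)$, so $1+2\tau(1-\tau)\le Y<1.42$. It follows that $\tau<0.3$, and hence $Y_A+Y_B<0.51$.

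Suppose neither $A$ nor $B$ consists of equal points. Then Lemma \ref{L:cluster} applies to both, with $e_A=e$ and $e_B=-e$. The numbers $\kappa c\cdot e_A$ and $\kappa c\cdot e_B$ sum to zero, so they are not both positive. One of $Y_A,Y_B$ therefore exceeds $0.34$, and the other is less than $0.17$. But then one of the two numbers exceeds $1.1$ and the other exceeds $-1.1$, a contradiction.

\emph{Case 2: $r>0$.} Subadditivity gives $Y-Y_B\ge f(1-r)=1-r^2$. If $Y_B>0.51$, then $|c|>r+\frac14$, and Lemma \ref{L:axis} gives the contradiction
\[
1.51-r^2<Y\le1.59\big(1-(r+\tfrac14)^2\big)<1.5-r^2.
\]
So $Y_B\le0.51$. Suppose $B$ does not consist of equal points. Since $c\cdot e>0$, Lemma \ref{L:cluster} with $e_B=-e$ gives $Y_B>0.34$ and $\kappa c\cdot e<1.1$. However $\kappa\ge6.5$ and $c\cdot e>b_B\ge Y_B/2>0.17$, so $\kappa c\cdot e>1.105$. This contradiction completes the proof.
\end{proof}

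\section{Locating the remaining points}

In this section the exponent may be anywhere in the range $0<\ep<1$.

\subsection{Reduction to three positions}

\begin{lemma}[Fourth moments]\label{L:fourth}
Let $\xi_0,\dots,\xi_k\in\R^n$. Then
\begin{equation}\label{heron}
k\sum_{i<j}|\xi_i-\xi_j|^4\le\Big(\sum_{i<j}|\xi_i-\xi_j|^2\Big)^2.
\end{equation}
If $\sum\xi_i=0$ and $M=\sum|\xi_i|^2$, then also
\begin{equation}\label{kurtosis}
\sum_i|\xi_i|^4\le\frac{k^2-k+1}{k(k+1)}\,M^2.
\end{equation}
\end{lemma}

\begin{proof}
By Heron's formula, the squared sides $a_1,a_2,a_3$ of a triangle satisfy $a_1^2+a_2^2+a_3^2\le2(a_1a_2+a_2a_3+a_3a_1)$. Sum this over all triples of indices. Each edge lies in $k-1$ triples, and two distinct edges lie in at most one. Adding $\sum_{i<j}|\xi_i-\xi_j|^4$ to both sides gives \eqref{heron}.

For scalars with sum zero, \eqref{heron} reads $k\big((k+1)\sum\xi_i^4+3M^2\big)\le(k+1)^2M^2$, which is \eqref{kurtosis}. The vector case follows by applying the scalar case to each coordinate $l$ in Minkowski's inequality $(\sum_i|\xi_i|^4)^{1/2}\le\sum_l(\sum_i\xi_{il}^4)^{1/2}$.
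\end{proof}

\begin{proposition}[A second cluster collapses]\label{P:second}
Let $k\ge2$. If a maximizer consists of $k$ copies of a point $-w$ together with $x_0,\dots,x_k$, then at least $k$ of $x_0,\dots,x_k$ are equal.
\end{proposition}

\begin{proof}
Let $a=\sum_{i=0}^kx_i$, and define $u_*$ by
\[
ku_*=\sum_{0\le i<j\le k}u_{ij}=\frac{(k+1)^2-|a|^2}4.
\]
We may assume $u_*>0$. By \eqref{apriori}, $|a-kw|\le1$. Hence $|a|\ge k-1>0$ and $u_*\le1$. We shall replace $x_0,\dots,x_k$ by $k$ equal points and one more, keeping their sum.

\emph{The competitor.} Write $\hat a=a/|a|$ and $w=\hat a\cos\psi+\nu\sin\psi$, with $\nu\perp a$ a unit vector and $0\le\psi\le\pi$. Then
\[
2k|a|\cos\psi\ge|a|^2+k^2-1\ge2k(k-1).
\]
So there is an angle $\chi>0$ with
\[
\sin\chi=\frac{(k-1)\sqrt{u_*}}{|a|}\qquad\text{and}\qquad\psi+\chi\le\frac\pi2.
\]
Set $\bar a=a/(k+1)$, $\rho=2\sqrt{u_*}/(k+1)$ and $g=\hat a\sin\chi+\nu\cos\chi$. Since $1-|\bar a|^2=k\rho^2$ and $2\bar a\cdot g=(k-1)\rho$, both
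\[
x^*=\bar a+\rho g\qquad\text{and}\qquad z^*=\bar a-k\rho g
\]
are unit vectors, and $u(x^*,z^*)=u_*$. The competitor has $k$ copies of $x^*$ and one of $z^*$ in place of $x_0,\dots,x_k$.

\emph{Interaction with $-w$.} Let $\xi_i=x_i-\bar a$. Then $2\bar a\cdot\xi_i=k\rho^2-|\xi_i|^2$ and $M=\sum|\xi_i|^2=k(k+1)\rho^2$. By \eqref{kurtosis},
\[
4\sum(\bar a\cdot\xi_i)^2=\sum|\xi_i|^4-\frac{M^2}{k+1}\le(k-1)^2\rho^2M.
\]
Thus $\sum(\hat a\cdot\xi_i)^2=M\sin^2\chi'$ for some $\chi'\in[0,\chi]$, and $\sum(\nu\cdot\xi_i)^2\le M\cos^2\chi'$. Put $\zeta_i=w\cdot\xi_i$ and $r=\rho\,g\cdot w=\rho\sin(\psi+\chi)>0$. The triangle inequality in $\R^{k+1}$ gives
\begin{equation}\label{variance}
\sum\zeta_i^2\le M\sin^2(\psi+\chi')\le k(k+1)r^2.
\end{equation}
As $\sum\zeta_i=0$, the Cauchy--Schwarz inequality gives $\zeta_i^2\le\frac k{k+1}\sum_j\zeta_j^2$. Hence $\zeta_i\ge-kr$ for all $i$.

The interaction of $x_i$ with $-w$ is $\phi(\zeta_i)$, where
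\[
\phi(\zeta)=\Big(\frac{1+\bar a\cdot w+\zeta}2\Big)^{1+\ep}.
\]
Those of $x^*$ and $z^*$ are $\phi(r)$ and $\phi(-kr)$. Let $P$ be the quadratic polynomial which agrees with $\phi$ at $-kr$ and is tangent to it at $r$. Since $\phi'''<0$ on $(-kr,\infty)$, the Hermite remainder formula gives $\phi\le P$ on $[-kr,\infty)$. Since $\phi$ is convex, so is $P$. By \eqref{variance},
\[
\sum\phi(\zeta_i)\le\sum P(\zeta_i)\le kP(r)+P(-kr)=k\phi(r)+\phi(-kr).
\]
The replacement therefore does not decrease the interaction with $-w$.

\emph{Internal energy.} Jensen's inequality and \eqref{heron} give
\[
\sum_{0\le i<j\le k}u_{ij}^{1+\ep}\le ku_*\Big(\frac{\sum u_{ij}^2}{ku_*}\Big)^\ep\le ku_*^{1+\ep}.
\]
The right side is the internal energy of the replacement, so maximality forces equality throughout. Every nonzero $u_{ij}$ then equals $u_*$, and there are exactly $k$ of them. A partition of $k+1$ objects separates exactly $k$ pairs only if its parts have sizes $k$ and $1$.
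\end{proof}

\subsection{Excluding scalene triangles}

\begin{lemma}[The best isosceles triangle]\label{L:iso}
Equation \eqref{delta} has exactly one root $\delta_N(p)$ in $(0,\frac12]$, and $\delta_N(p)\le\frac1{2k}$. This root is the only local maximum point of \eqref{iso} in $(0,1)$, and it maximizes \eqref{iso} on $[0,\frac12]$.
\end{lemma}

\begin{proof}
The derivative of \eqref{iso} is
\[
(1+\ep)k\Big(\frac{1+\delta}2\Big)^\ep\big[1-2k\delta(2-2\delta)^\ep\big].
\]
The bracket equals $1$ at $\delta=0$ and at $\delta=1$. It decreases strictly up to $\delta=\frac1{1+\ep}>\frac12$ and increases strictly afterwards. It is nonpositive at $\delta=\frac1{2k}$. All the claims follow.
\end{proof}

\begin{proposition}[Maximizers with three positions]\label{P:three}
Let $k\ge1$. If a maximizer consists of $k$ copies of $x$, $k$ copies of $y$ and one copy of $z$, then it is $\cA_N$ or $\cI_N(\delta_N(p))$.
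\end{proposition}

\begin{proof}
If $x,y,z$ lie on a line through the origin, the energy is $j(N-j)$ for some integer $j$, so the maximizer is $\cA_N$. Assume they do not.

In \eqref{EL}, a point at angular distance $2\theta$ from $x_i$ contributes a tangent vector directed toward it, of length
\[
\Phi(\theta)=\sin^{2\ep}\theta\,\sin2\theta.
\]
No two of $x,y,z$ are equal or antipodal, since the contribution of the third would then be unbalanced. So at each of them the shortest arcs to the other two leave in opposite directions, and the three arcs tile a great circle. Call their lengths $2\alpha$, $2\beta$ and $2\gamma$, where the last joins $x$ to $y$ and $\alpha\le\beta$. Then $\alpha,\beta,\gamma\in(0,\pi/2)$ sum to $\pi$, and \eqref{EL} gives
\[
\Phi(\alpha)=\Phi(\beta)=k\Phi(\gamma).
\]
If $\alpha=\beta$, the configuration is $\cI_N(\delta)$ with $\delta=\cos\gamma\in(0,1)$. Lemma \ref{L:iso} then gives $\delta=\delta_N(p)$.

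Suppose $\alpha<\beta$. Take logarithms in $\Phi(\alpha)=\Phi(\beta)$ and use $1-1/t<\log t<t-1$ for $t>1$:
\[
\ep\,\frac{\sin\gamma\,\sin(\beta-\alpha)}{\sin^2\alpha}
>\ep\log\frac{\sin^2\beta}{\sin^2\alpha}
=\log\frac{\sin2\alpha}{\sin2\beta}
>\frac{2\cos\gamma\,\sin(\beta-\alpha)}{\sin2\alpha}.
\]
Hence $\ep>\tan\alpha\cot\gamma$. With $\lambda=k\Phi(\beta)/2$, we have
\begin{align*}
\cE_p(X)&=\lambda(\tan\alpha+\tan\beta+\tan\gamma),\\
k^2&=\lambda(\tan\gamma+\cot\gamma)\sin^{-2\ep}\gamma\ge\lambda(\tan\gamma+\cot\gamma),\\
k&=\lambda(\tan\beta+\cot\beta)\sin^{-2\ep}\beta\ge\lambda(\tan\beta+\cot\beta+\ep\cot\beta).
\end{align*}
The last line uses $\sin^{-2\ep}\beta\ge1+\ep\cos^2\beta$. Angles summing to $\pi$ satisfy $\cot\beta+\cot\gamma-\tan\alpha=-\tan\alpha\cot\beta\cot\gamma$. Therefore
\[
k(k+1)-\cE_p(X)\ge\lambda\cot\beta\,(\ep-\tan\alpha\cot\gamma)>0,
\]
which contradicts maximality.
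\end{proof}

\section{The critical exponent}\label{S:critical}

It remains to compare the two candidates. We must also check that they exchange roles within the range of Proposition \ref{P:collapse}. For $2\le p<4$, define
\[
J_k(p)=\max_{0\le\delta\le1/2}\Big\{2\Big(\frac{1+\delta}2\Big)^{p/2}-1-k\big[1-(1-\delta^2)^{p/2}\big]\Big\}.
\]
By \eqref{iso} and Lemma \ref{L:iso},
\begin{equation}\label{J}
kJ_k(p)=\cE_p(\cI_N(\delta_N(p)))-\cE_p(\cA_N)\qquad(2<p<4).
\end{equation}

\begin{lemma}[A single crossing]\label{L:crossing}
The function $J_k$ has exactly one zero $p_N$ in $(2,4)$, where it changes from positive to negative. These zeros decrease strictly with $N$. Moreover $p_3=\log(9/4)/\log(4/3)$ and $p_5<12/5$.
\end{lemma}

\begin{proof}
The function $J_k$ is continuous and strictly decreasing, and $J_k(2)=\frac1{4k}>0$. The maximum defining it is attained at some $\delta>0$, so $J_{k+1}<J_k$. Since $\delta_3(p)=\frac12$, we have $J_1(p)=3(3/4)^{p/2}-2$. This proves everything except the bound on $p_5$.

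For $k=2$ and $p=12/5$, the optimal $\delta$ is at most $\frac14$. Hence
\[
\Big(\frac{1+\delta}2\Big)^{1/5}<0.911,\qquad
(1-\delta^2)^{6/5}\le(1-\delta^2)\Big(1-\frac{\delta^2}5\Big)\le1-\frac{19}{16}\delta^2.
\]
So \eqref{iso} is at most $5.822+1.822\,\delta-4.75\,\delta^2<5.997$. As $\cE_p(\cA_5)=6$, we obtain $J_2(12/5)<0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $2<p\le p_N$. Every maximizer then has the form required in Proposition \ref{P:three}. This is automatic for $N=3$. For $N\ge5$ it follows from Propositions \ref{P:collapse} and \ref{P:second}, since $p_N<12/5$. Thus every maximizer is $\cA_N$ or $\cI_N(\delta_N(p))$, and \eqref{J} and Lemma \ref{L:crossing} decide between them.

Now let $p>p_N$. Since $0\le u_{ij}\le1$, every configuration satisfies
\[
\cE_p(X)\le\cE_{p_N}(X)\le k(k+1).
\]
The first inequality is strict unless every $u_{ij}$ is $0$ or $1$. In that case the points occupy at most two antipodal positions, and the second inequality is strict unless $X=\cA_N$.
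\end{proof}

\begin{proof}[Proof of Theorem \ref{T:exponent}]
By Lemma \ref{L:crossing}, only the asymptotic formula remains. Write $p_N=2+2\ep$. At this exponent the minimum of \eqref{defect} is $1$, so $\ep K\ge1$.

The minimum is attained by $\cI_N(\delta_N(p_N))$. Its $2k$ pairs containing the single point share a value $u\in[\frac12,\frac N{4k}]$. Keeping only these pairs in $H$ gives
\[
1\ge\ep H\ge4k\Big(1-\Big(\frac N{4k}\Big)^\ep\Big).
\]
Combining the two bounds with \eqref{K},
\[
\frac1{2N\log2-1}\le\ep\le\frac{\log\big(4k/(4k-1)\big)}{\log(4k/N)}.
\]
Both sides equal $(2N\log2)^{-1}+O(N^{-2})$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:concave}]
Let $N=2j$ and $p=-s\ge p_{N-1}>p_{N+1}$. The maximal energies of $N-1$, $N$ and $N+1$ points are $j(j-1)$, $j^2$ and $j(j+1)$. Their averages over pairs are
\[
\frac j{2j-1},\qquad\frac j{2j-1},\qquad\frac{j+1}{2j+1}.
\]
The values of $v_s$ are obtained by applying the decreasing map $t\mapsto(1-2^pt)/p$. The last assertion follows because $p_{N-1}\to2$.
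\end{proof}

\begin{thebibliography}{9}

\bibitem{Bjorck} G.~Bj\"orck, \emph{Distributions of positive mass, which maximize a certain generalized energy integral}, Ark. Mat. \textbf{3} (1956), 255--269.

\bibitem{BHS} S.~V. Borodachov, D.~P. Hardin and E.~B. Saff, \emph{Discrete Energy on Rectifiable Sets}, Springer, 2019.

\bibitem{CK} H.~Cohn and A.~Kumar, \emph{Universally optimal distribution of points on spheres}, J. Amer. Math. Soc. \textbf{20} (2007), 99--148.

\bibitem{Dalen} J.~Dal\'en, \emph{Algebraic bounds on standardized sample moments}, Statist. Probab. Lett. \textbf{5} (1987), 329--331.

\bibitem{DLM} C.~Davies, T.~Lim and R.~J. McCann, \emph{Classifying minimum energy states for interacting particles: regular simplices}, arXiv:2109.07091.

\bibitem{KLT} L.~Kryvonos, L.~Liehr and M.~A. Taylor, \emph{Energy minimization for eight points on the sphere}, arXiv:2609.22077.

\bibitem{LM} T.~Lim and R.~J. McCann, \emph{On Fejes T\'oth's conjectured maximizer for the sum of angles between lines}, arXiv:2007.08698.

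\bibitem{NBK} R.~Nerattini, J.~S. Brauchart and M.~K.-H. Kiessling, \emph{Optimal $N$-point configurations on the sphere: ``magic'' numbers and Smale's 7th problem}, J. Stat. Phys. \textbf{157} (2014), 1138--1206; arXiv:1307.2834.

\bibitem{Schwartz} R.~E. Schwartz, \emph{Five point energy minimization}, series of preprints, 2024.

\end{thebibliography}

\end{document}
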